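\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the up-to-constants bounds on the two-point Green's function for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lawler and Rezaei determined the two-point Green's function of chordal
$SLE_\kappa$, $0<\kappa<8$, up to constants that depend only on $\kappa$.
We deduce both their upper and their lower bound from the interior
one-point estimate and It\^o's formula.
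\end{abstract}

\section{Introduction}

The two-point Green's function of the Schramm-Loewner evolution measures
how likely the curve is to pass close to two given points. Its size is
the main input in second moment arguments, such as those for the
dimension and the Minkowski content of the curve. Earlier proofs of sharp
bounds follow the curve as it travels back and forth between the two
points. We give a proof that does not use the shape of the curve.

We first fix notation; see \cite{Law1} for background. Let $0<\kappa<8$,
$a=2/\kappa$ and $d=1+\kappa/8$. Let $B_t$ be a standard Brownian motion
with filtration $\F_t$. For $z$ in the upper half-plane $\Half$, the
equation
\[
 \partial_t g_t(z)=\frac{a}{Z_t(z)},\qquad Z_t(z)=g_t(z)+B_t,\qquad g_0(z)=z,
\]
has a solution up to a time $T_z\in(0,\infty]$. Chordal $SLE_\kappa$ is
the curve $\gamma$ for which $H_t=\{z:T_z>t\}$ is the unbounded component
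of $\Half\setminus\gamma(0,t]$; it exists by \cite{RS}. Put
\[
 S(z)=\sin\arg z,\qquad G(z)=(\Im z)^{d-2}\,S(z)^{4a-1}.
\]
It is shown in \cite{LR1} that
$\epsilon^{d-2}\,\Prob\{\dist(z,\gamma)<\epsilon\}\to\hat c\,G(z)$ for a
constant $\hat c=\hat c(\kappa)>0$, and that for $z\ne w$ the limit
\begin{equation}\label{twodef}
 \hat c^{\,2}\,G(z,w)=\lim_{\epsilon\downarrow0}\epsilon^{2(d-2)}\,
 \Prob\{\dist(z,\gamma)<\epsilon,\ \dist(w,\gamma)<\epsilon\}
\end{equation}
exists. We prove the following theorem of Lawler and Rezaei \cite{LR2}.

\begin{theorem}\label{main}
There are constants $0<c_1<c_2<\infty$, depending only on $\kappa$, such
that for all distinct $z,w\in\Half$ with $|z|\le|w|$,
\[
 c_1\,q^{d-2}\,[S(w)\vee q]^{-\beta}\le\frac{G(z,w)}{G(z)\,G(w)}
 \le c_2\,q^{d-2}\,[S(w)\vee q]^{-\beta}.
\]
Here $q=|w-z|/|w|$ and $\beta=\frac\kappa8+\frac8\kappa-2>0$.
\end{theorem}

For points away from the boundary, the upper bound goes back to Beffara
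\cite{Bf} and was proved again by Lawler and Werness \cite{LW}. Lawler and
Zhou \cite{LZ} proved that $G(z,w)\ge c\,G(z)G(w)$. The proof in
\cite{LR2} quotes this inequality. For the upper bound it uses a family
of crosscuts and a summation over excursions from \cite{LW}, together
with the boundary estimate for $SLE$, excursion measure, and the Beurling
and distortion estimates. Rezaei and Zhan \cite{RZ1,RZ2} extended the
theorem to $n$ points, again using crosscuts and the boundary estimate.

We need none of these tools, and we quote no two-point estimate. Even the
existence of the limit \eqref{twodef} serves only to define $G(z,w)$,
since we bound the lower and upper limits directly. To state the one
estimate that we do quote, define for $t<T_z$
\[
 S_t(z)=S(Z_t(z)),\qquad
 \Upsilon_t(z)=\frac{\Im Z_t(z)}{|g_t'(z)|},\qquad
 M_t(z)=\Upsilon_t(z)^{d-2}\,S_t(z)^{4a-1}.
\]
The process $M_t(z)$ is the local martingale of Rohde and Schramm
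\cite{RS}. The quantity $\Upsilon_t(z)$ is half the conformal radius of
$H_t$ at $z$. It decreases to a limit $\Upsilon_\infty(z)$ as
$t\uparrow T_z$, and by the Schwarz lemma and Koebe's theorem,
\begin{equation}\label{koebe}
 \tfrac12\,\Upsilon_\infty(z)\le\dist(z,\gamma\cup\R)\le2\,\Upsilon_\infty(z).
\end{equation}
The following standard estimate is contained in \cite[Lemma 2.10]{LW}.
Its proof involves only a one-dimensional diffusion, a time change of
$\arg Z_t(z)$.

\begin{proposition}\label{onepoint}
There is $c=c(\kappa)<\infty$ such that for $z\in\Half$ and $0<r\le3/4$,
\[
 \Prob\{\Upsilon_\infty(z)\le r\Im z\}\le c\,r^{2-d}\,S(z)^{4a-1}.
\]
\end{proposition}

Here is the plan. Write $\alpha=4a-1$, $b=2-d$ and $N_t=M_t(z)M_t(w)$.
The problem is to estimate $\E[N_\tau]$, where $\tau$ is the first time
that $\Upsilon_t(z)$ or $\Upsilon_t(w)$ equals $\epsilon$.
\begin{itemize}
\item We evaluate a smooth version of the claimed answer in the domain
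$H_t$. This gives a process $F_t$ that is nearly a local martingale,
except when $|Z_t(z)|$ and $|Z_t(w)|$ are comparable.
\item When they are comparable, the Loewner equation forces
$S_t(z)S_t(w)$ to be at most of order
$[\Upsilon_t(z)\Upsilon_t(w)]^{1/2}$. Then $N_t$ is at most of order
$\Upsilon_t(z)^{\alpha-2b}+\Upsilon_t(w)^{\alpha-2b}$. Since
$2b-\alpha<b$, Proposition \ref{onepoint} alone shows that the supremum
of this sum is integrable. This observation replaces the analysis of
excursions and leads to the upper bound.
\item For the lower bound, we add one explicit term to $F_t$ and obtain a
submartingale.
\end{itemize}

The closest earlier argument is that of Schramm and Zhou \cite{SZ} for two
\emph{boundary} points. They multiply the product of two one-point
martingales by a hypergeometric function to get an exact local
martingale. Our $F_t$ is an approximate version for interior points.
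Bounds on the expectation of $N$ at stopping times also appear in
\cite{LZ}, where they are deduced from two-point estimates; we argue in
the opposite direction. The term added for the lower bound is an
exponential barrier of the kind used in Hopf's maximum principle.

\section{Proof of the theorem}

Fix distinct $z,w\in\Half$ with $|z|\le|w|$, and let $T=T_z\wedge T_w$.
Constants, including those implicit in $\asymp$ and $O(\cdot)$, depend
only on $\kappa$, except for those written $c_{z,w}$. The exponents satisfy
\[
 \alpha=4a-1>0,\qquad b=2-d=\frac{\alpha}{1+\alpha},\qquad
 \beta=\alpha-b=\frac{\alpha^2}{4a}.
\]
If $dX=\phi\,dt+\psi\,dB$, we call $\phi$ the \emph{drift} of $X$ and
$\phi/X$ its \emph{relative drift}.

Often omitting $t$, we write $Z=Z_t(z)$, $W=Z_t(w)$ and
\[
 u=1/Z,\qquad v=1/W,\qquad \sigma=u+v,\qquad \delta=u-v.
\]
Subscripts $1$ and $2$ on these four letters denote real and imaginary
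parts. Note that $u_2=-|u|\,S_t(z)$ and $v_2=-|v|\,S_t(w)$. The Loewner
equation and It\^o's formula give
\begin{gather*}
 d\log Z=(a-\tfrac12)u^2\,dt+u\,dB,\qquad
 d\log\Im Z=-a|u|^2\,dt,\\
 d\log g_t'(z)=-au^2\,dt,\\
 d\log(Z-W)=-auv\,dt,\qquad d\log(Z-\overline W)=-au\bar v\,dt.
\end{gather*}
Consequently, for $t<T_z$,
\begin{equation}\label{basic}
\begin{gathered}
 d\log\Upsilon_t(z)=-2au_2^2\,dt,\qquad
 d\log S_t(z)=-\tfrac12(\alpha u_1^2+u_2^2)\,dt-u_1\,dB,\\
 dM_t(z)=-\alpha u_1M_t(z)\,dB.
\end{gathered}
\end{equation}
The same formulas hold for $w$ with $v$ in place of $u$. The first lemma
collects well-known facts about a single point.

\begin{lemma}\label{single}
Almost surely, $\Upsilon_\infty(z)>0$ and $M_t(z)\to0$ as $t\uparrow T_z$.
If $\theta$ is a stopping time, then on the event
$\{\theta<T_z,\ \Upsilon_\theta(z)\ge\epsilon\}$,
\[
 c^{-1}\,\Prob\{\Upsilon_\infty(z)\le\epsilon/2\mid\F_\theta\}
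 \le\epsilon^bM_\theta(z)
 \le\Prob\{\Upsilon_\infty(z)\le\epsilon\mid\F_\theta\}.
\]
The same holds for $w$.
\end{lemma}

\begin{proof}
Proposition \ref{onepoint} gives $\Upsilon_\infty(z)>0$ and, by the
conformal Markov property, the first inequality. The positive local
martingale $M_t(z)$ converges, and hence so does $S_t(z)$. Suppose the
limit is positive, so that $s=\inf_tS_t(z)>0$. By \eqref{basic},
$\int_0^{T_z}|u|^2dt\le s^{-2}\int_0^{T_z}u_2^2\,dt<\infty$. Then $\Im Z$
is bounded away from zero, so $T_z=\infty$. But $|u|\ge s/\Im z$, so the
integral is infinite, a contradiction. Thus $M_t(z)\to0$. The second
inequality follows by optional stopping at the time that $\Upsilon_t(z)$
reaches $\epsilon$, since $M_t(z)\le\epsilon^{-b}$ until then.
\end{proof}

For $t<T$, let
\[
 N=M_t(z)M_t(w),\qquad
 \rho=\frac{|Z-W|}{|Z-\overline W|},\qquad
 \xi=\frac{|ZW|}{|Z-W|^2}=\frac{|uv|}{|\delta|^2}.
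\]
With $\lambda=2+1/\alpha$, define
\[
 F=N\,\rho^\beta\,(\lambda+\xi)^{\alpha/2}.
\]
We have $|z-\bar w|\asymp|z-w|\vee\Im w$, so $\rho_0\asymp q/[S(w)\vee q]$.
Also $q^2(\lambda+\xi_0)=\lambda q^2+|z|/|w|\asymp1$. Therefore
\begin{equation}\label{F0}
 F_0\asymp N_0\,\rho_0^\beta\,q^{-\alpha}
 \asymp G(z)\,G(w)\,q^{d-2}\,[S(w)\vee q]^{-\beta},
\end{equation}
and the theorem says that $G(z,w)\asymp F_0$. Since $q\le2$, \eqref{F0}
gives $N_0\le cF_0$. The same computation for the pair $Z,W$, ordered by
modulus, gives $N_t\le cF_t$ for all $t<T$.

\begin{lemma}\label{drift}
The relative drift $V$ of $F$ satisfies $|V|\le c\,(\xi\wedge1)\,|\delta|^2$.
Moreover, $V\ge0$ when $\xi\ge\lambda$.
\end{lemma}

\begin{proof}
Let $p=\xi/(\lambda+\xi)$. From the formulas above,
\begin{align*}
 d\log N&=-\tfrac{\alpha^2}4(\sigma_1^2+\delta_1^2)\,dt-\alpha\sigma_1\,dB,\\
 d\log\rho&=2au_2v_2\,dt=\tfrac a2(\sigma_2^2-\delta_2^2)\,dt,\\
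 d\log\xi&=\tfrac14\Re(\alpha\sigma^2-\delta^2)\,dt+\sigma_1\,dB,\\
 d\log(\lambda+\xi)&=p\,d\log\xi+\tfrac12p(1-p)\sigma_1^2\,dt.
\end{align*}
The coefficient of $dB$ in $d\log F$ is $-\frac\alpha2(2-p)\sigma_1$.
Adding half its square to the drift of $\log F$, we get
\begin{equation}\label{V}
\begin{split}
 \frac{8V}\alpha={}&(1-p)\Big[\big(\alpha(2-p)+2p\big)\sigma_1^2
 +\alpha\sigma_2^2\Big]\\
 &-(2\alpha+p)\,\delta_1^2-(\alpha-p)\,\delta_2^2.
\end{split}
\end{equation}
Since $\sigma^2=\delta^2+4uv$, we have
$(4\xi-1)|\delta|^2\le|\sigma|^2\le(4\xi+1)|\delta|^2$.

If $\xi\ge\lambda$, it follows that
$\lambda|\delta|^2\le(1-p)|\sigma|^2\le4\lambda|\delta|^2$. So
$|V|\le c|\delta|^2$. The first term on the right of \eqref{V} is at least
$\alpha\lambda|\delta|^2=(2\alpha+1)|\delta|^2$, and hence $V\ge0$.

Suppose $\xi\le\lambda$. Replacing $p$ by $0$ changes the right side of
\eqref{V} by $O(p|\sigma|^2+p|\delta|^2)=O(\xi|\delta|^2)$. What remains is
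$\alpha(8u_1v_1+4u_2v_2)$, which is also $O(\xi|\delta|^2)$ because
$|uv|=\xi|\delta|^2$.
\end{proof}

We next record some identities that hold for every driving function. Let
\[
 L_t=a\int_0^t|\delta|^2\,ds,\qquad
 R_t=\exp\Big\{a\int_0^t\delta_2^2\,ds\Big\},\qquad 0\le t\le T.
\]
The processes $L$, $R$ and $\rho$ are increasing, and $1\le R_t\le e^{L_t}$.
Note that $1-\rho^2=4\Im Z\Im W/|Z-\overline W|^2$. Taking logarithmic
derivatives, we find
\begin{gather}
 4\rho_t^2\,\xi_t\,S_t(z)S_t(w)=1-\rho_t^2=(1-\rho_0^2)\,e^{-L_t},\label{idL}\\
 \rho_t^2\,\Upsilon_t(z)\Upsilon_t(w)=\rho_0^2\,(\Im z)(\Im w)\,R_t^{-2}.\label{idR}
\end{gather}
Hence the process $A=N\rho^{2\beta}\xi^\alpha$ is given by
\begin{equation}\label{A}
 A_t=A_0\,R_t^{2b}\,e^{-\alpha L_t}.
\end{equation}
Define $\eta$ by $\alpha\wedge1=b+2\eta$. Since $b=\alpha/(1+\alpha)$, we
have $0<\eta\le b/2$. From $R_t\le e^{L_t}$ we obtain
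\begin{equation}\label{trade}
 R_t^{2b}\,e^{-(\alpha\wedge1)L_t}\le R_T^{\,b-\eta}\,e^{-\eta L_t}.
\end{equation}
Finally, put $Y=F\,(\xi\wedge1)^\alpha$. Since
$F\,(\xi\wedge1)^{\alpha/2}\asymp N\rho^\beta\xi^{\alpha/2}=\sqrt{NA}$,
\begin{equation}\label{Y}
 Y\le c\sqrt{NA},\qquad Y\le c\,\rho^{-\beta}A,\qquad F\le cN+Y.
\end{equation}

The next lemma is the main estimate. The one-point bound suffices for it
because the exponent of $R_T$ in \eqref{trade} is smaller than $b$.

\begin{lemma}\label{key}
We have $\E[R_T^{\,b-\eta}]<\infty$, and for every stopping time $\theta$,
\[
 \E\big[Y_\theta\,e^{\eta L_\theta};\ \theta<T\big]\le c\,F_0.
\]
\end{lemma}

\begin{proof}
Suppose that $R_t>r\ge2$ for some $t<T$. Then $e^{-L_t}\le1/2$, so
$\rho_t^2\ge1/2$ by \eqref{idL}. By \eqref{idR},
$\Upsilon_t(\zeta)\le(\sqrt2\,\rho_0/r)\Im\zeta$ for $\zeta=z$ or $\zeta=w$.
With $s=S(z)\vee S(w)$, Proposition \ref{onepoint} now gives
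$\Prob\{R_T>r\}\le c\,r^{-b}\rho_0^b\,s^\alpha$. Since
$s\le|z-\bar w|/|z|$, we have $\rho_0\xi_0s\le1/q$. Integrating the tail
bound and using \eqref{F0}, we get
\begin{equation}\label{tail}
 A_0\,\E\big[R_T^{\,b-\eta};R_T>2\big]\le c\,A_0\,\rho_0^b\,s^\alpha
 =c\,N_0\,\rho_0^\beta\,(\rho_0\xi_0s)^\alpha\le c\,F_0.
\end{equation}
This proves the first assertion.

On $\{\theta<T,\ R_\theta>2\}$ we have $\rho_\theta^2\ge1/2$, so
\eqref{A}--\eqref{Y} give
$Y_\theta e^{\eta L_\theta}\le cA_0R_T^{\,b-\eta}$. By \eqref{tail}, this
event contributes at most $cF_0$.

On $\{\theta<T,\ R_\theta\le2\}$, \eqref{A} and \eqref{Y} give
$Y_\theta e^{\eta L_\theta}\le c\sqrt{A_0N_\theta}$, since
$\eta\le\alpha/2$. The processes $M_t(z)$ and $M_t(w)$ are nonnegative
supermartingales, so $\E[\sqrt{N_\theta};\theta<T]\le\sqrt{N_0}$ by the
Cauchy--Schwarz inequality. It remains to note that $\sqrt{A_0N_0}\le F_0$.
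\end{proof}

For $0<\epsilon<\Im z\wedge\Im w$, let
\[
 \tau=\tau_\epsilon=T\wedge\inf\{t<T:\Upsilon_t(z)\wedge\Upsilon_t(w)=\epsilon\}.
\]
On $\{\tau=T\}$, values at time $\tau$ mean limits as $t\uparrow T$. On
$[0,\tau)$ the processes $N$, $R$, $A$ and $F$ are bounded by nonrandom
constants depending on $z,w,\epsilon$; see \eqref{idR}, \eqref{A} and
\eqref{Y}. By Lemma \ref{single} and \eqref{Y}, $N_\tau=F_\tau=0$ on
$\{\tau=T\}$.

We use It\^o's formula in the following form. Suppose $X$ is a bounded
It\^o process on $[0,\tau)$ that has a limit at $\tau$, and that its drift
is at most $\phi_t$, where $\phi_t\ge0$. Then localization and bounded
convergence give, for every stopping time $\theta\le\tau$,
\begin{equation}\label{ito}
 \E[X_\theta]\le X_0+\E\int_0^\tau\phi_t\,dt.
\end{equation}

\begin{proposition}\label{upper}
For every $\epsilon$ as above, $\E[N_\tau]\le c\,F_0$.
\end{proposition}

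\begin{proof}
Let $m<\infty$ be the supremum of $\E[F_\theta]$ over stopping times
$\theta\le\tau$. Since $b<1$ and $\alpha(1-b)=b$,
\[
 F\,(\xi\wedge1)\le F\,(\xi\wedge1)^b=F^b\,Y^{1-b}.
\]
Let $\theta(s)=\inf\{t<T:L_t=s\}$. We apply Lemma \ref{drift} and
\eqref{ito}, change variables to $s=L_t$, and then use H\"older's
inequality and Lemma \ref{key}:
\begin{align*}
 m&\le F_0+c\int_0^\infty
 \E\big[F_{\theta(s)}^b\,Y_{\theta(s)}^{1-b};\ \theta(s)<\tau\big]\,ds\\
 &\le F_0+c\int_0^\infty m^b\,(F_0\,e^{-\eta s})^{1-b}\,ds
 \le F_0+c\,m^b\,F_0^{1-b}.
\end{align*}
As $b<1$, this implies $m\le cF_0$. The proposition follows because
$N\le cF$.
\end{proof}

\begin{proposition}\label{lower}
We have $F_0\le c\,\liminf_{\epsilon\downarrow0}\E[N_\tau]$.
\end{proposition}

\begin{proof}
Let $n(\zeta)=|\zeta|+\Im\zeta$, and define
\[
 J=\frac{\sqrt{n(Z)\,n(W)}}{|Z-W|},\qquad \Gamma=N\,e^{-kJ}.
\]
Note that $\sqrt\xi\le J\le2\sqrt\xi$. We claim that for a large constant
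$k$, the relative drift of $\Gamma$ is at least $|uv|$.

Put $x=u_1/(2+2S_t(z))$, $y=v_1/(2+2S_t(w))$ and $\nu=x+y$. With
$S=S_t(z)$, It\^o's formula gives
\begin{align*}
 \frac{d\,n(Z)}{n(Z)}&=\Big[a(1-2S)+\frac{S^2}{2(1+S)}\Big]|u|^2\,dt+2x\,dB,\\
 \frac{d\sqrt{n(Z)}}{\sqrt{n(Z)}}&=\frac\alpha8\,(1-2S)\,|u|^2\,dt+x\,dB.
\end{align*}
Here $(1-2S)|u|^2=4x^2-2u_2^2/(1+S)\le4x^2-u_2^2$. The analogous
statements hold for $W$, and $|Z-W|^{-1}$ has relative drift
$a\Re(uv)\le au_1v_1$. Let $\mu$ be the relative drift of $J$ minus
$\alpha\sigma_1\nu$. Then
\begin{equation}\label{mu}
 \mu\le\tfrac\alpha2(x^2+y^2)+xy+au_1v_1-\alpha(u_1+v_1)\nu
 -\tfrac\alpha8(u_2^2+v_2^2).
\end{equation}
Since $dN/N=\alpha^2u_1v_1\,dt-\alpha\sigma_1\,dB$, the relative drift of
$\Gamma$ is
\begin{equation}\label{Gamma}
 \alpha^2u_1v_1-kJ\mu+\tfrac12(kJ\nu)^2.
\end{equation}

The right side of \eqref{mu} is symmetric in the two points, so to bound
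it we may assume $|y|\le|x|$. Then $|y|\le|uv|^{1/2}$. Write $u_1=\ell x$
and $v_1=\ell'y$ with $\ell,\ell'\in[2,4]$, and substitute $x=\nu-y$. This
gives
\[
 \mu\le-\alpha(\ell-\tfrac12)\,\nu^2-(1+a\ell\ell'-\alpha)\,y^2
 -\tfrac\alpha8(u_2^2+v_2^2)+c\,|\nu y|.
\]
Now $1+a\ell\ell'-\alpha\ge2$ and $u_1^2+v_1^2\le c(\nu^2+y^2)$. Hence
there are $c_3,c_4>0$ with
\[
 \mu\le-c_3\,(|u|+|v|)^2+c_4\,|\nu|\,|uv|^{1/2}.
\]
From $J\ge|uv|^{1/2}/|\delta|$ we get $J(|u|+|v|)^2\ge2|uv|$. Completing
the square in $kJ|\nu|$, we see that \eqref{Gamma} is at least
$(2c_3k-\alpha^2-c_4^2/2)\,|uv|$. This proves the claim, and we fix such
a $k$.

By Lemma \ref{drift}, the drift of $F$ is nonnegative when
$\xi\ge\lambda$. When $\xi\le\lambda$ it is at least $-cF|uv|$, and in this
case $F\le c\,\Gamma$. So $F+c_5\Gamma$ has nonnegative drift for some
constant $c_5>0$. By \eqref{ito} and \eqref{A}--\eqref{Y},
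\[
 F_0\le\E[F_\tau+c_5\Gamma_\tau]
 \le c\,\E[N_\tau]+c_{z,w}\,\E\big[R_T^{\,b-\eta};\ \tau<T\big].
\]
The last term tends to zero with $\epsilon$, because $R_T^{\,b-\eta}$ is
integrable and $\Prob\{\tau<T\}\to0$.
\end{proof}

On the event $\{\Upsilon_\tau(z)=\epsilon\}$ we have
$N_\tau=\epsilon^{-b}S_\tau(z)^\alpha M_\tau(w)$. To turn Proposition
\ref{upper} into a bound on a probability, we must remove the factor
$S_\tau(z)^\alpha$.

\begin{lemma}\label{angle}
As $\epsilon\downarrow0$ with $z,w$ fixed,
\[
 \epsilon^{-b}\,\E[M_\tau(w);\ \Upsilon_\tau(z)=\epsilon]\le c\,\E[N_\tau]+o(1).
\]
The same holds with $z$ and $w$ interchanged.
\end{lemma}

\begin{proof}
The argument does not use $|z|\le|w|$, so it suffices to prove the
displayed bound. Write $S=S_t(z)$ and $\Upsilon=\Upsilon_t(z)$. By
\eqref{basic} and the identity $S^2u_1^2=(1-S^2)u_2^2$, the drift of
$S^r/\Upsilon$ is
\[
 \frac{u_2^2}{2\Upsilon}\,\Big[r(r-\alpha)\,S^{r-2}(1-S^2)+(4a-r)\,S^r\Big].
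\]
Let $j=1$ if $\alpha>1$ and $j=2$ if $\alpha\le1$. Define
\[
 Q=\frac{h(S)}\Upsilon,\qquad h(S)=1+k_1S^j-k_2S^\alpha,\qquad
 k_1=\frac{4a+1}{j(\alpha-j)}.
\]
The drift of $Q$ is $u_2^2/(2\Upsilon)$ times
\[
 4a-(4a+1)S^{j-2}(1-S^2)+k_1(4a-j)S^j-k_2S^\alpha.
\]
This is at most $-1+cS-k_2S^\alpha$, so we can fix $k_2>0$ for which it is
nonpositive for all $0<S\le1$. Then the drift of $Q_tM_t(w)$ is at most the
covariation term
\[
 \alpha\,\Upsilon^{-1}\,\Upsilon_t(w)^{-b}\,S\,h'(S)\,S_t(w)^\alpha\,u_1v_1.
\]
We claim that
\[
 S\,h'(S)\,S_t(w)^\alpha\,u_1v_1\le c\,[\xi\,S\,S_t(w)]^{\alpha\wedge1}\,|\delta|^2.
\]
If $\alpha>1$, this holds because $h'$ is bounded and
$|u_1v_1|\le\xi|\delta|^2$. If $\alpha\le1$, then $k_1<0$ and
$-cS^\alpha\le Sh'(S)\le0$, so we need only consider $u_1v_1<0$. In that
case also $|u_1v_1|\le\delta_1^2$, and hence
$|u_1v_1|\le(\xi\wedge1)|\delta|^2\le\xi^\alpha|\delta|^2$. This proves the
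claim.

By \eqref{idL}, \eqref{idR}, \eqref{trade} and $\rho_0\le\rho\le1$, the
drift of $Q_tM_t(w)$ on $[0,\tau)$ is therefore at most
$c_{z,w}\,\Upsilon_\tau(z)^{b-1}R_T^{\,b-\eta}e^{-\eta L_t}|\delta|^2$.
Since $\int_0^Te^{-\eta L_t}|\delta|^2dt\le1/(a\eta)$, \eqref{ito} gives
\[
 \epsilon^{1-b}\,\E[Q_\tau M_\tau(w)]\le\epsilon^{1-b}\,Q_0\,G(w)
 +c_{z,w}\,\E\big[(\epsilon/\Upsilon_\tau(z))^{1-b}\,R_T^{\,b-\eta}\big].
\]
The right side tends to zero by dominated convergence, because
$\Upsilon_\tau(z)\ge\epsilon\vee\Upsilon_\infty(z)$. Finally, for both
choices of $j$ we have $1\le h(S)+cS^\alpha$. Hence
\[
 \epsilon^{-b}\,1\{\Upsilon_\tau(z)=\epsilon\}
 \le\epsilon^{1-b}\,\Upsilon_\tau(z)^{-1}
 \le\epsilon^{1-b}\,Q_\tau+c\,M_\tau(z).
\]
Multiply by $M_\tau(w)$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_\epsilon=\{\Upsilon_\infty(z)\le\epsilon,\ \Upsilon_\infty(w)\le\epsilon\}$.
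On $\{\tau<T\}$, one of $\Upsilon_\tau(z),\Upsilon_\tau(w)$ equals
$\epsilon$ and the other is at least $\epsilon$. If
$\Upsilon_\tau(z)=\epsilon$, Lemma \ref{single} applied to $w$ gives
\[
 \Prob(E_\epsilon\mid\F_\tau)\ge\epsilon^bM_\tau(w)\ge\epsilon^{2b}N_\tau,
 \qquad
 \Prob(E_{\epsilon/2}\mid\F_\tau)\le c\,\epsilon^bM_\tau(w).
\]
The other case is symmetric. Recall that $N_\tau=0$ on $\{\tau=T\}$, and
note that $E_{\epsilon/2}\subset\{\tau<T\}$. Taking expectations and using
Lemma \ref{angle}, we get
\[
 \epsilon^{-2b}\,\Prob(E_\epsilon)\ge\E[N_\tau],\qquad
 \epsilon^{-2b}\,\Prob(E_{\epsilon/2})\le c\,\E[N_\tau]+o(1).
\]
Propositions \ref{upper} and \ref{lower} now give
\[
 c^{-1}F_0\le\liminf_{\epsilon\downarrow0}\epsilon^{-2b}\,\Prob(E_\epsilon)
 \le\limsup_{\epsilon\downarrow0}\epsilon^{-2b}\,\Prob(E_\epsilon)\le c\,F_0,
\]
where $c$ depends only on $\kappa$. By \eqref{koebe}, for small $\epsilon$
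the event in \eqref{twodef} contains $E_{\epsilon/3}$ and is contained in
$E_{2\epsilon}$. Hence $G(z,w)\asymp F_0$, which by \eqref{F0} is the
theorem.
\end{proof}

\section{Open problems}

As far as we know, the problem stated in \cite{LR2} of finding a closed
form for $G(z,w)$ is still open. The proof above suggests two more
questions.
\begin{itemize}
\item The drift of $M_t(z_1)\cdots M_t(z_n)$ is a sum over pairs of
points. Can the $n$-point bounds of \cite{RZ1,RZ2} be obtained from this
by induction on $n$?
\item Can the same estimates give a short proof that
$\epsilon^{-2b}\,\Prob(E_\epsilon)$ converges, as was first shown in
\cite{LW}?
\end{itemize}

\end{document}
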